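\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\medskip\noindent {\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\Z{{\bf Z}}
\def\F{{\cal F}}
\def\tab{{\rm Tab}}

\title{RIBBON TABLEAUX, COMMUTATORS\\ AND THE SYMMETRY\\ OF LLT POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lascoux, Leclerc and Thibon that
the spin generating functions of ribbon tableaux are symmetric. It applies
to ribbons of any length and to any skew shape.

One use of the Leibniz rule shows that the operator adding two horizontal
ribbon strips, with variables $x$ and $y$, is a product of factors depending
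only on $x+y$ and $xy$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{S1}

The subject of this note is the symmetry of the functions
$\tilde G^{(k)}_\lambda$, $\tilde H^{(k)}_\mu$ and $H^{(k)}_\mu$ of Lascoux,
Leclerc and Thibon \cite[Theorem 6.1]{LLT}, now called LLT polynomials.
They count tableaux built from $k$-ribbons according to their weight and
their spin. At $q=1$ they are products of Schur functions, but for general
$q$ their symmetry is not visible on the definition.

The original proof rests on the Fock space of
$U_q(\widehat{\mathfrak{sl}}_k)$, as constructed from affine Hecke algebras
by Kashiwara, Miwa and Stern \cite{KMS}. Several elementary proofs have
appeared since. Haglund, Haiman and Loehr \cite[Section 10]{HHL} work with
an inversion number on tuples of tableaux, and proceed by a series of
reductions followed by a recursion. Their argument has recently been turned
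into a recursive bijection \cite[Section 6]{Bij}. The proofs in
\cite{ABW,CGKM} use the Yang--Baxter equation for a coloured vertex model.

The shortest proofs known to us, which are also the closest to ours, use
Lam's operators $u_i$, adding a ribbon on the $i$-th diagonal \cite{Lam}.
One has to show that the products $A(x)=(1+xu_b)\cdots(1+xu_a)$ and $A(y)$
commute. Following Fomin and Greene \cite{FG}, this is done by shortening
the interval $[a,b]$ at both ends, inserting inverses of partial products,
and applying an induction hypothesis to three subintervals. In
\cite[Theorem 3]{Lam}, the intervals with $b-a\le k$ need a separate
argument, involving Gaussian polynomials and four cases. Blasiak
\cite[Lemma 2.2]{Bl}, working in a related algebra, avoids this base case by
carrying correction terms through the induction. He cancels them with the
relation $[u_j,[u_i,u_n]]=0$ for $i<j<n$, and his computation applies to
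Lam's operators as well. General criteria for this type of commutation are
due to Kirillov \cite{Ki} and to Blasiak and Fomin \cite{BF1,BF2}.

We keep Lam's operators and the relation used by Blasiak. Instead of
transforming $A(x)A(y)$ into $A(y)A(x)$, we compute it. It is the ordered
product of the factors
$$
1+(x+y)\,u_n+xy\sum_{i<n}[u_i,u_n]\ ,
$$
each of which is symmetric in $x$ and $y$. The computation takes two
displays, (\ref{LEIB}) and (\ref{STEP}) below. It involves no inverses, no
two-sided induction and no special treatment of short intervals. To our
knowledge this factorization is new, as is the exchange formula (\ref{EXCH})
from which it comes.

Section \ref{S2} contains the definitions and two classical facts about
ribbons. In Section \ref{S3} we check the relations between the $u_i$ and
prove the factorization. The symmetry theorem is read off in
Section \ref{S4}. All the known facts that we need are reproved, so that no
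outside result is used. Section \ref{S5}, which is not part of the proof,
extends the factorization to any number of variables.

\section{Ribbon tableaux}\label{S2}

An integer $k\ge 1$ is fixed throughout. Diagrams are drawn in the French
way, and the cell in column $a$ and row $b$ has {\it content} $a-b$.
A {\it ribbon} is a path of cells, each step going one unit to the right or
one unit down, so that the content increases by $1$ at each step. It is a
{\it $k$-ribbon} if it has $k$ cells. Its cell of largest content is its
{\it head} (the initial cell of \cite{LLT}). A ribbon occupying $h$ rows has
{\it spin} $(h-1)/2$.

A tiling of a skew shape by $k$-ribbons is {\it horizontal} if the head of
each ribbon is the lowest cell of the skew shape in its column. A shape with
such a tiling is a {\it horizontal $k$-ribbon strip}. A {\it $k$-ribbon
tableau} $T$ of shape $\lambda/\nu$, with entries at most $m$, is a chain of
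partitions
$$
\nu=\alpha^0\subset\alpha^1\subset\cdots\subset\alpha^m=\lambda
$$
with a horizontal tiling of each $\alpha^r/\alpha^{r-1}$. If the $r$-th
tiling has $\mu_r\ge 0$ ribbons, we put $x^T=x_1^{\mu_1}\cdots x_m^{\mu_m}$.
The spin $s(T)$ is the total spin of all the ribbons.

We represent a partition $\lambda$ by placing {\it beads} on the sites
$\lambda_r-r$ $(r\ge 1)$ of $\Z$. The following description of ribbons is
classical (see \cite[Section 2.7]{JK}).

\begin{lemma}\label{BEADS}
Adding to a partition a $k$-ribbon whose head has content $i$ amounts to
moving a bead from the site $i-k$ to the empty site $i$. The spin of the
ribbon is half the number of beads jumped over.
\end{lemma}

\Proof The shape $\mu/\lambda$ is a ribbon occupying rows $p,\ldots,t$
exactly when $\mu_p>\lambda_p$, $\mu_r=\lambda_{r-1}+1$ for $p<r\le t$, and
$\mu_r=\lambda_r$ for the other $r$. This says that the bead $\lambda_t-t$
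has moved to the larger site $\mu_p-p$, over $t-p$ beads which stay in
place. The contents of the ribbon then run from $\lambda_t-t+1$ to
$\mu_p-p$. \cqfd

The next fact is also well known (see \cite[Section 2]{Lam}).

\begin{lemma}\label{STRIP}
A tiling of $\beta/\alpha$ by $k$-ribbons is horizontal if and only if its
ribbons can be numbered $R_1,\ldots,R_\ell$ so that the contents
$i_1,\ldots,i_\ell$ of their heads increase strictly and each
$\alpha\cup R_1\cup\cdots\cup R_j$ is a partition.
\end{lemma}

\Proof Take such a numbering. The cell under the head of $R_j$, if there is
one, lies in $\alpha\cup R_1\cup\cdots\cup R_j$. Its content $i_j+1$ exceeds
all the contents of $R_1,\ldots,R_j$, so it lies in $\alpha$. Hence the
tiling is horizontal.

Conversely, number the ribbons of a horizontal tiling by reading their heads
from left to right. A head in column $a$ has content $a-\alpha'_a-1$, which
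increases strictly with $a$. It remains to see that if a cell of $R'$ is
immediately below or immediately to the left of a cell of $R\ne R'$, then
$R'$ ends in an earlier column than $R$. If $R'$ is below $R$ in some
column, it stays below $R$ as long as both continue, since the two paths are
disjoint. It therefore cannot reach the column of the head of $R$. If a cell
of $R'$ is immediately to the left of a cell of $R$, then either $R'$ ends
in that column, or it enters the next column below $R$ and the first case
applies. \cqfd

In particular a shape has at most one horizontal tiling, as stated in
\cite{LLT}. Indeed, the $i_j$ are determined by the sum of
$z^{\rm content}$ over the cells, which is
$(1+z^{-1}+\cdots+z^{1-k})\sum_j z^{i_j}$.

\section{Ribbon operators on the Fock space}\label{S3}

Let $\F$ be the free $\Z[q^{1/2},q^{-1/2}]$-module with a basis
$|\lambda\rangle$ indexed by partitions. For $i\in\Z$, Lam's operator $u_i$
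moves a bead from $i-k$ to $i$, and multiplies by $q^{1/2}$ for each bead
jumped over. It gives $0$ if $i-k$ is empty or $i$ is occupied. We write
$[f,g]=fg-gf$. The following relations are consequences of
\cite[Proposition 1]{Lam}.

\begin{lemma}\label{REL}
The operators $u_i$ satisfy
\begin{align}
u_i^2=u_iu_ju_i&=0 &&\mbox{for all $i,j$}\ ,\label{NIL}\\
[u_j,[u_i,u_n]]&=0 &&\mbox{for $i<j<n$}\ .\label{MID}
\end{align}
\end{lemma}

\Proof Between two applications of $u_i$, the site $i-k$ must be refilled by
$u_{i-k}$ and the site $i$ must be emptied by $u_{i+k}$. This takes two
moves, which proves (\ref{NIL}).

Let $i<j$ with $j-i\ne k$. The moves $u_i$ and $u_j$ involve four distinct
sites, so they can be made in both orders or in neither, and only the number
of jumps can depend on the order. If $j-i>k$ it does not, and
$u_ju_i=u_iu_j$. If $j-i<k$, then $i-k<j-k<i<j$. The two moving beads jump
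over each other when $u_i$ acts first, and neither jumps over the other when
$u_j$ acts first. Thus $u_ju_i=q\,u_iu_j$.

Now let $i<j<n$. If $n-i>k$, then $[u_i,u_n]=0$. Otherwise
$u_ju_i=q\,u_iu_j$ and $u_ju_n=q^{-1}u_nu_j$, so that $u_j$ commutes with
both $u_iu_n$ and $u_nu_i$. \cqfd

Fix an integer $N\ge 0$, and from now on let the indices of the $u_i$ run
over $[-N,N]$. With $x,y$ scalar variables, set
$$
A_n(x)=(1+xu_n)(1+xu_{n-1})\cdots(1+xu_{-N})\ ,\qquad
c_n=\sum_{i<n}\,[u_i,u_n]\ ,
$$
and $A_{-N-1}(x)=1$.

\begin{proposition}\label{FACT}
Let $F_n=1+(x+y)\,u_n+xy\,c_n$. Then
\begin{equation}\label{PROD}
A_n(x)A_n(y)=F_nF_{n-1}\cdots F_{-N}\ .
\end{equation}
In particular, $A_n(x)A_n(y)=A_n(y)A_n(x)$.
\end{proposition}

\Proof Put $g_i=1+xu_i$. By the Leibniz rule,
\begin{equation}\label{LEIB}
[A_{n-1}(x),u_n]
=x\sum_{i<n} g_{n-1}\cdots g_{i+1}\,[u_i,u_n]\,g_{i-1}\cdots g_{-N}\ .
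\end{equation}
By (\ref{NIL}) we have $[u_i,u_n]=[u_i,u_n]\,g_i$, which restores the
missing factor $g_i$. By (\ref{MID}) the commutator can then be moved to the
far left. The $i$-th summand is therefore $[u_i,u_n]A_{n-1}(x)$, and
\begin{equation}\label{EXCH}
A_{n-1}(x)\,u_n=(u_n+x\,c_n)\,A_{n-1}(x)\ .
\end{equation}
Since $u_n^2=u_nc_n=0$ by (\ref{NIL}), it follows that
\begin{equation}\label{STEP}
\begin{split}
A_n(x)A_n(y)
&=(1+xu_n)\,A_{n-1}(x)\,(1+yu_n)\,A_{n-1}(y)\\
&=(1+xu_n)(1+yu_n+xy\,c_n)\,A_{n-1}(x)A_{n-1}(y)\\
&=F_n\,A_{n-1}(x)A_{n-1}(y)\ .
\end{split}
\end{equation}
Iterating gives (\ref{PROD}). \cqfd

\section{$G$-functions and $H$-functions}\label{S4}

Let $\tab_k(\lambda/\nu)$ be the set of $k$-ribbon tableaux of shape
$\lambda/\nu$, and put
$$
G^{(k)}_{\lambda/\nu}(X;q)=\sum_{T\in\tab_k(\lambda/\nu)}q^{s(T)}\,x^T\ .
$$
For a partition $\lambda$ with empty $k$-core, let $s^*_k(\lambda)$ be the
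largest spin of a tableau of shape $\lambda$. The three families of
\cite[Section 6]{LLT} are then
$$
\tilde G^{(k)}_\lambda(X;q)=q^{s^*_k(\lambda)}\,G^{(k)}_\lambda(X;q^{-1})\ ,
\qquad
\tilde H^{(k)}_\mu=\tilde G^{(k)}_{k\mu}\ ,
\qquad
H^{(k)}_\mu=G^{(k)}_{k\mu}\ ,
$$
where $k\mu=(k\mu_1,k\mu_2,\ldots)$.

\begin{theorem}\label{SYM}{\rm (symmetry) }
For every $k\ge 1$ and every skew shape $\lambda/\nu$, the function
$G^{(k)}_{\lambda/\nu}$ is symmetric. Hence so are
$\tilde G^{(k)}_\lambda$, $\tilde H^{(k)}_\mu$ and $H^{(k)}_\mu$.
\end{theorem}

\Proof Choose $N$ so that all the contents of $\lambda$ lie in $[-N,N]$.
The operator $A_N(x)$ is the sum of the $x^\ell u_{i_\ell}\cdots u_{i_1}$
with $i_1<\cdots<i_\ell$. By Lemmas \ref{BEADS} and \ref{STRIP}, on
partitions contained in $\lambda$ it adds all the horizontal strips which
stay in $\lambda$, with a factor $x\,q^{\rm spin}$ for each ribbon. Thus,
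for every $m$,
\begin{equation}\label{MATRIX}
G^{(k)}_{\lambda/\nu}(x_1,\ldots,x_m;q)
=\langle\lambda|\,A_N(x_m)\cdots A_N(x_1)\,|\nu\rangle\ ,
\end{equation}
where $\langle\lambda|$ takes the coefficient of $|\lambda\rangle$. The
factors commute by Proposition \ref{FACT}. \cqfd

\begin{remark}{\rm
After replacing $q^{1/2}$ by $-q^{-1}$ and letting $N$ grow, the coefficient
of $x^r$ in $A_N(x)$ becomes the operator $V_r$ of \cite[Theorem 5.4]{LLT}.
So we also recover the relations $[V_r,V_s]=0$ of
\cite[Corollary 5.6]{LLT}, and those of the adjoint operators $U_r$.}
\end{remark}

\begin{example}\label{EX}{\rm
Take $k=3$ and $\lambda=(3,3,3,2,1)$. A word leading from the empty
partition to $\lambda$ contains each of $u_{-2},u_0,u_1,u_2$ once, with
$u_{-2}$ to the left of $u_1$. The terms of (\ref{PROD}) of this kind are
$$
xy(x+y)^2\;u_2\,(u_{-2}u_1)\,u_0
\qquad\mbox{and}\qquad
(xy)^2\;[u_0,u_2]\,(u_{-2}u_1)\ .
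$$
The word $w=u_{-2}u_0u_1u_2$ sends the empty partition to
$q^{1/2}|\lambda\rangle$, and the two operators above are $q^3w$ and
$q^2(1-q)w$. As $s_3^*(\lambda)=7/2$, we get
$$
\tilde G^{(3)}_{33321}(x,y;q)=xy(x+y)^2+(q-1)(xy)^2=m_{31}+(1+q)\,m_{22}\ ,
$$
in agreement with \cite[Example 6.8]{LLT}.}
\end{example}

\section{The case of several variables}\label{S5}

The same method gives an expression of (\ref{MATRIX}) which is visibly
symmetric in all the variables. Let $e_r=e_r(x_1,\ldots,x_m)$ be the
elementary symmetric polynomials, and let $D_n$ be the derivation
$f\mapsto\sum_{i<n}[u_i,f]$, so that $c_n=D_nu_n$.

\begin{proposition}\label{ALL}
Let $\Phi_n=1+\sum_{r=1}^m e_r\,D_n^{r-1}u_n$. Then
$$
A_n(x_m)\cdots A_n(x_1)=\Phi_n\Phi_{n-1}\cdots\Phi_{-N}\ .
$$
\end{proposition}

\Proof Write $A=A_{n-1}$ and $D=D_n$. By Proposition \ref{FACT}, $A(x)$
commutes with $\sum_{i<n}u_i$, the coefficient of $y$ in $A(y)$. Applying
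$D^r$ to (\ref{EXCH}) therefore gives $A(x)\,v=(v+xDv)\,A(x)$ for every
$v=D^ru_n$. Moving the factors $A(x_a)$ to the right, we obtain
$$
A_n(x_m)\cdots A_n(x_1)=(1+v_m)\cdots(1+v_1)\;A(x_m)\cdots A(x_1)\ ,
$$
where $v_a=x_a(1+x_{a+1}D)\cdots(1+x_mD)\,u_n$. Each word in $v_av_b$
contains $u_n$ twice and does not contain $u_{n+k}$, the only move which
empties the site $n$. Hence $v_av_b=0$, and the product of the $1+v_a$ is
$1+\sum_a v_a$. This is $\Phi_n$, as one sees by grouping the monomials of
$e_r$ according to their variable of smallest index. \cqfd

Together with (\ref{MATRIX}), this expands every LLT polynomial on products
of elementary symmetric functions. The expansion contains signs. For
unicellular and vertical-strip LLT polynomials, expansions which are
positive in $q-1$ are known \cite{AN,AS}, and we claim no positivity in
general.

\begin{example}{\rm
Including the terms with $r=3,4$ in Example \ref{EX}, one finds
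\begin{align*}
\tilde G^{(3)}_{33321}
&=e_{211}+(q-1)\,e_{22}+(q^2-1)\,e_{31}+(q-1)(q^2-1)\,e_4\\
&=s_{31}+q\,s_{22}+(q+q^2)\,s_{211}+q^3\,s_{1111}\ ,
\end{align*}
which is the full expansion given in \cite[Example 6.8]{LLT}.}
\end{example}

\end{document}
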